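\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bL}{\mathbf L}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dig}{\operatorname{dig}}

\begin{document}
\title{Furstenberg Entropy Spectra of Solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a group $G$ and a probability measure $\mu$ on $G$, the Furstenberg entropy realization problem asks which numbers are entropies of ergodic $\mu$-stationary actions. We solve this problem for all generating measures of finite first moment on polycyclic groups, and more generally on finitely generated solvable groups that have finite rank or are linear over a global field. Every number between zero and the entropy of the Poisson boundary is attained. The answer is the same for amenable connected Lie groups, under a mild regularity assumption on $\mu$.

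Both results come from a relative statement. If $G$ is a closed subgroup of a product of general linear groups over local fields and $R$ is a closed solvable normal subgroup, then every number between the entropies of the Poisson boundaries of $G/R$ and $G$ is attained. The actions are constructed by adding random digits to the coordinates of a boundary point.
\end{abstract}

\tableofcontents

\section{Introduction}
We study the {\em entropy realization problem} for random walks on {\em solvable groups}. We first describe the problem and the cases in which it has been solved.

\subsection{Entropy realization}

Let $G$ be a locally compact second countable group. Throughout, $\mu$ is an {\em admissible} probability measure on $G$: it is absolutely continuous with respect to Haar measure, and its support generates a dense subsemigroup. For countable $G$ such a measure is also called {\em generating}. A probability measure $\nu$ on a standard Borel $G$-space $X$ is {\em stationary} if $\int g\nu\,d\mu(g)=\nu$. Its {\em Furstenberg entropy}~\cite{Fu63} is
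\[
h_\mu(X,\nu)=\int_G\int_X\log\frac{dg\nu}{d\nu}\,dg\nu\,d\mu(g).
\]
This number vanishes exactly when $\nu$ is invariant. Its largest value, which we denote by $h(G,\mu)$, is attained by the Poisson boundary. If $G$ is countable and $\mu$ has finite Shannon entropy, then $h(G,\mu)$ is the Avez entropy of the random walk~\cite{KV83}.

The {\em entropy spectrum} $\Ent(G,\mu)\subset[0,h(G,\mu)]$ is the set of entropies of ergodic stationary actions. The problem of determining it was raised by Nevo and Zimmer~\cite[p.~323]{NZ00}, and was named the Furstenberg entropy realization problem by Bowen~\cite{Bo14}. One says that $(G,\mu)$ has {\em full realization} if the spectrum is the whole interval. This can fail: Nevo~\cite{Ne03} proved that $0$ is isolated in the spectrum when $G$ has property (T).

Bowen~\cite{Bo14} established full realization for the simple random walk on a free group, by attaching to each invariant random subgroup a bundle of Poisson boundaries of coset spaces. Hartman and Tamuz~\cite{HT15} applied these {\em Poisson bundles} to virtually free groups and to lamplighter groups. Hartman and Yadin~\cite{HY18} obtained full realization for large classes of walks on free groups, on lamplighter groups over a Liouville base, and on the finitary symmetric group. Brieussel and Zheng~\cite{BZ23} extended the construction to stationary random subgroups, and determined the spectra of $\SL_d(\R)$ and its lattices for suitable measures. Continuity of the entropy of Poisson bundles is studied further in~\cite{BO26}.

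\subsection{Solvable groups}

The Poisson boundaries of the classical solvable groups have long been understood. For measures of finite first moment they were identified by Raugi~\cite{Ra77} for connected groups, by Kaimanovich~\cite{Ka91} for polycyclic and Baumslag--Solitar groups, and by Brofferio and Schapira~\cite{BS11} for groups of rational matrices. On a polycyclic group, a symmetric measure of finite first moment has trivial boundary, but a measure with drift need not. For example, on $BS(1,n)=\Z[1/n]\rtimes\Z$ with $n\ge2$, or on a lattice $\Z^2\rtimes\Z$ in Sol, we have $h(G,\mu)>0$ as soon as the projection of $\mu$ to $\Z$ has nonzero mean~\cite{Ka91}.

As far as we know, the spectrum has not been determined for any walk of positive entropy on a polycyclic group, on $BS(1,n)$, or on a solvable connected Lie group. The usual sources of stationary actions are too small here. A polycyclic group has countably many subgroups, so it has only countably many ergodic invariant random subgroups. Factors of the Poisson boundary may be scarcer still: Bj\"orklund, Hartman and Oppelmayer~\cite{BHO23} found finitely supported walks on solvable Baumslag--Solitar groups whose Poisson boundaries have no nontrivial proper factors.

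\subsection{Main results}

We call $\mu$ {\em regular} if there are a compact neighborhood $K$ of the identity and a finite measure $m$ on $G$ such that
\begin{equation}\label{eq:regular}
g\mu\le m\qquad\text{for all }g\in K.
\end{equation}
This is automatic when $G$ is discrete, and it holds when $\mu$ has a bounded density with compact support. Regularity passes to quotient groups. We keep the notation $\mu$ for the image of $\mu$ in a quotient. On a compactly generated group, {\em finite first moment} refers to the word length of a compact generating set.

\subsubsection{Full realization}

\begin{thm}[Discrete solvable groups]\label{thm:discrete}
Let $G$ be a finitely generated virtually solvable group that has finite Pr\"ufer rank or is linear over a global field. Then
\[
\Ent(G,\mu)=[0,h(G,\mu)]
\]
for every generating measure $\mu$ of finite first moment.
\end{thm}

Recall that a group has finite Pr\"ufer rank if its finitely generated subgroups can be generated by a bounded number of elements. All polycyclic groups and all the groups $BS(1,n)$ have this property.

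\begin{thm}[Lie groups]\label{thm:Lie}
Let $G$ be a connected Lie group with solvable radical $R$, and let $\mu$ be regular, with finite first moment. Then $\Ent(G,\mu)$ contains $[h(G/R,\mu),h(G,\mu)]$. In particular, if $G$ is amenable then $(G,\mu)$ has full realization.
\end{thm}

\subsubsection{Solvable normal subgroups}

Let $k_1,\dots,k_l$ be local fields, of any characteristics, and let
\[
\bL=\prod_{v=1}^l\GL_{d_v}(k_v),\qquad
\ell(g)=\sum_{v=1}^l\log\max\big(\|g_v\|,\|g_v^{-1}\|\big),
\]
where $\|\cdot\|$ is the operator norm for the supremum norm. We deduce the two theorems above from the following one.

\begin{thm}[Relative realization]\label{thm:relative}
Let $G$ be a closed subgroup of $\bL$, and let $\mu$ be a regular measure on $G$ with $\int\ell\,d\mu<\infty$. Then $h(G,\mu)$ is finite, and for every closed solvable normal subgroup $R$ of $G$,
\[
[h(G/R,\mu),h(G,\mu)]\subset\Ent(G,\mu).
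\]
\end{thm}

Thus full realization passes from $G/R$ to $G$. The theorem also gives information about symmetric walks and about groups with property (T).

\begin{cor}\label{cor:T}
Let $G=\Z^d\rtimes\SL_d(\Z)$ with $d\ge2$, and let $\mu$ be any generating measure of finite first moment. Then $\Ent(G,\mu)$ contains an interval of positive length that ends at $h(G,\mu)$.
\end{cor}

For $d\ge3$ this group has property (T), so the same spectrum has a gap at $0$.

\subsubsection{Affine extensions}

Let $(Z,\zeta)$ be a stationary space and let $k$ be a local field. An {\em affine extension} of $(Z,\zeta)$ is a stationary space $(Z\times k,\nu)$ such that $\nu$ projects to $\zeta$ and
\[
g(z,x)=\big(gz,\ a(g,z)x+t(g,z)\big).
\]
Here $a\colon G\times Z\to k^\times$ and $t\colon G\times Z\to k$ are Borel, and we require that $\log|a|\in L^1(\mu\times\zeta)$. No integrability of $t$ is required. Our main technical result is:

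\begin{thm}\label{thm:affine}
Suppose that $h(G,\mu)<\infty$. If $(X,\nu)$ is an ergodic affine extension of $(Z,\zeta)$, then $\Ent(G,\mu)$ contains $[h_\mu(Z,\zeta),h_\mu(X,\nu)]$.
\end{thm}

We prove this in \S\ref{sec:affine}. In \S\ref{sec:flags} we obtain Theorem~\ref{thm:relative} by writing an action of maximal entropy as a tower of affine extensions. The remaining statements are derived in \S\ref{sec:applications}.

\section{Definitions and preliminaries}

We write $w_n=g_1\cdots g_n$ for the random walk, where the $g_i$ are independent with law $\mu$. Shannon entropy and mutual information are denoted by $H$ and $I$. The facts recalled without proof in this section are standard; see~\cite{KV83,NZ00,Fur02,BaSh06}.

\subsection{Stationary measures}

A stationary space $(X,\nu)$ is {\em ergodic} if its invariant sets are null or conull. The ergodic stationary measures on $X$ are the extreme ones, and every stationary measure is an average of ergodic ones in a unique way. If $\nu$ is ergodic, then the only functions in $L^2(\nu)$ fixed by the Markov operator
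\[
Pf(x)=\int f(gx)\,d\mu(g)
\]
are the constants, and the map $(g_1,g_2,\dots;x)\mapsto(g_2,g_3,\dots;g_1x)$ is ergodic for $\mu^{\mathbb N}\times\nu$.

\subsection{Furstenberg entropy}

Let $(X,\nu)$ be stationary, and let $x$ have law $\nu$ and be independent of the walk. We use four properties of entropy.
\begin{enumerate}
\item[(E1)] $n\,h_\mu(X,\nu)=I(w_n;w_nx)$ for every $n\ge1$.
\item[(E2)] If $\pi\colon(X,\nu)\to(Z,\zeta)$ is a factor map, then
\[
n\,h_\mu(X,\nu)=n\,h_\mu(Z,\zeta)+I\big(w_n;w_nx\mid\pi(w_nx)\big).
\]
In particular entropy does not increase under factor maps.
\item[(E3)] The entropy of $\nu$ is the average of the entropies of its ergodic components.
\item[(E4)] If $G$ acts on $X\times Y$ as a skew product, by fiber maps that preserve a probability measure $\eta$, then $\nu\times\eta$ is stationary and has the same entropy as $\nu$.
\end{enumerate}
A stationary space of a quotient $G/N$ is also a stationary space of $G$, with the same entropy. Hence $\Ent(G/N,\mu)\subset\Ent(G,\mu)$ and $h(G/N,\mu)\le h(G,\mu)$. If $G$ is compact then $h(G,\mu)=0$.

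\subsection{The Poisson boundary}

The Poisson boundary $(B,\nu_B)$ is the space of ergodic components of the time shift on paths $(w_n)$. Let $b$ denote the boundary point of the path. For $F\in L^\infty(B)$, the harmonic function $f(g)=\int F\,dg\nu_B$ satisfies $f(w_n)\to F(b)$ almost surely.

It is classical that the center acts trivially on $B$, and the same is known for finite conjugacy classes; see~\cite{Ja04} for countable groups. We include a proof of the form that we need.

\begin{lem}\label{lem:FC}
Let $U$ be a closed normal subgroup of $G$, let $B$ be the Poisson boundary of $G/U$, and let $N$ be the kernel of the action of $G$ on $L^\infty(B)$.
\begin{enumerate}
\item Every element of $G$ with finitely many conjugates modulo $N$ belongs to $N$.
\item If $R\subset N$ is a closed normal subgroup of $G$, then $h(G/U,\mu)\le h(G/R,\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
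Let $F$ and $f$ be as above, and regard $f$ as a function on $G$. It factors through $G/N$. For every $i\ge1$,
\[
\E\int|f(w_nu)-f(w_n)|\,d\mu^{*i}(u)=\E|f(w_{n+i})-f(w_n)|\longrightarrow0.
\]
So $f(w_nu)\to F(b)$ in probability, when $u$ is independent of the walk and has law $\sum_{i\ge1}2^{-i}\mu^{*i}$. By admissibility this law is equivalent to Haar measure, and hence to its own translates. Therefore $f(w_nau)\to F(b)$ in probability for each fixed $a\in G$.

Suppose that $a_1,\dots,a_p$ represent all the conjugates of $r$ modulo $N$. Then $f(rw_nu)$ is always one of the numbers $f(w_na_iu)$, so it tends to $F(b)$ in probability. But $g\mapsto f(rg)$ is the harmonic function associated to $F\circ r$, so $f(rw_nu)$ also tends to $F(rb)$. As $F$ is arbitrary, $r\in N$.

For the second assertion, Mackey's point realization theorem~\cite{Ma62} turns $B$ into a stationary $G/R$-space. Its entropy is $h(G/U,\mu)$.
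\end{proof}

\section{Intermediate entropies in affine extensions}\label{sec:affine}

\subsection{Outline of the proof of Theorem~\ref{thm:affine}}

Consider the action of $BS(1,2)$ on $\R$ by the maps $x\mapsto2^jx+t$. If $\mu$ contracts on average, then there is a random real number $x$ whose law is stationary. Let $y$ be an independent random binary expansion that is infinite in {\em both} directions, and whose digits are independent and identically distributed. The sum $x+y$ makes sense in the dyadic solenoid. Since the law of $y$ is invariant under doubling, the law of $x+y$ is again stationary.

If all digits of $y$ vanish, we recover the original action. If they are unbiased, then $x+y$ has Haar distribution and the entropy is zero. We will show that the entropy depends continuously on the bias and that all the intermediate actions are ergodic. The reason for continuity is that $n$ steps of the walk shift the digits by only $O(n)$ places. A small change in the bias should therefore alter $I(w_n;w_n(x+y))$ by only a small multiple of $n$.

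Several ingredients have precedents. Nevo and Zimmer~\cite{NZ00} build stationary measures from a boundary measure and a measure invariant under a point stabilizer. Passing through a continuous family of ergodic actions is the strategy of~\cite{Bo14,HY18}. The telescoping over scales in Lemma~\ref{lem:continuity} is in the spirit of Feng and Hu's treatment of projection entropy~\cite{FH09}.

\subsection{Two-sided digit expansions}

\begin{lem}\label{lem:digits}
Let $k$ be a local field. There are a compact metrizable abelian group $\Sigma$, an automorphism $\sigma$ of $\Sigma$, a finite set $D\subset\Z^e$ containing $0$, and Borel maps $\dig_i\colon\Sigma\to D$ for $i\in\Z$, with the following properties. Here $\dig_J=(\dig_i)_{i\in J}$.
\begin{enumerate}
\item There are $\beta\in k^\times$ with $|\beta|\ne1$ and a continuous injective homomorphism $\iota\colon k\to\Sigma$ such that $\iota(\beta x)=\sigma\iota(x)$.
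\item The map $\dig_\Z$ is injective, and $\dig_i\circ\,\sigma=\dig_{i+1}$.
\item For each $\theta\in[0,1]$ there is a probability measure $\eta_\theta$ on $\Sigma$ whose digits are independent with law $(1-\theta)\delta_0+\theta\,\mathrm{Unif}(D)$. Moreover $\eta_0=\delta_0$, and $\eta_1$ is Haar measure.
\item There is a constant $M$ such that, for every finite interval $J\subset\Z$ and all $s,s'\in\Sigma$, the word $\dig_J(s\pm s')$ lies in a set of at most $M$ words that depends only on $\dig_J(s)\pm\dig_J(s')\in(\Z^e)^J$.
\end{enumerate}
\end{lem}

\begin{proof}
The field $k$ has finite degree $e$ over a closed subfield $k_0$ equal to $\R$, $\Q_p$ or $\F_p(\!(\tau)\!)$. It suffices to treat $k_0$: we then choose a basis of $k$ over $k_0$ and take the product of $e$ copies of the construction.

For $\F_p(\!(\tau)\!)$ let $\Sigma=\F_p^\Z$, let $\sigma$ be the shift, and let the digits be the coordinates, represented in $\{0,\dots,p-1\}$. Let $\iota$ send a Laurent series to its sequence of coefficients, and put $\beta=\tau^{-1}$. All four properties are clear, with $M=1$.

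For $\R$ put $q=2$, and for $\Q_p$ put $q=p$. Let
\[
\Sigma=\{s\in(\R/\Z)^\Z:\ s_{i+1}=qs_i\text{ for all }i\},
\]
let $\sigma$ be the shift, and put $\beta=q$. Let $\iota(x)_i$ be the fractional part of $q^ix$, taken in the real or the $p$-adic sense. This gives (1).

Represent $s_i$ in $[0,1)$ and set $\dig_i(s)=\lfloor qs_i\rfloor\in D=\{0,\dots,q-1\}$. Then $\dig_i(s),\dig_{i+1}(s),\dots$ is the base $q$ expansion of $s_i$. Hence $\dig_\Z$ is a Borel bijection onto the set of sequences that are not eventually equal to $q-1$ on the right. This set is conull for each of the product measures in (3). Under Haar measure each $s_i$ is uniform, so (2) and (3) follow.

Finally, if $J$ starts at $i$ and has length $L$, then $\dig_J(s)$ is the base $q$ representation of the integer $\lfloor q^Ls_i\rfloor$. Modulo $q^L$, the corresponding integer for $s\pm s'$ differs from $\lfloor q^Ls_i\rfloor\pm\lfloor q^Ls'_i\rfloor$ by at most one. This gives (4), with $M=3$.
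\end{proof}

By (2) and (3), each system $(\Sigma,\eta_\theta,\sigma)$ is a Bernoulli shift, and so it is mixing. For $u\in[0,1]$ let $\varepsilon(u)$ be the largest entropy of a probability measure on $D-D$ that gives mass at least $1-u$ to $0$. Note that $\varepsilon(u)\to0$ as $u\to0$.

\begin{lem}\label{lem:coupling}
Let $x$ be any random element of $\Sigma$, and let $y$ and $y'$ be independent of $x$, with laws $\eta_\theta$ and $\eta_{\theta'}$. For every finite interval $J$,
\[
\big|H(\dig_J(x+y))-H(\dig_J(x+y'))\big|\le|J|\,\varepsilon(|\theta-\theta'|)+2\log M.
\]
\end{lem}

\begin{proof}
Couple $y$ and $y'$, independently of $x$, so that at each position their digits differ with probability at most $|\theta-\theta'|$. Lemma~\ref{lem:digits}(4) gives
\[
H(\dig_J(y'-y))\le H(\dig_J(y')-\dig_J(y))+\log M\le|J|\,\varepsilon(|\theta-\theta'|)+\log M.
\]
Applied to the sum of $x+y$ and $y'-y$, it also gives
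\[
H(\dig_J(x+y'))\le H(\dig_J(x+y))+H(\dig_J(y'-y))+\log M.
\]
Combine these inequalities, and then exchange $y$ and $y'$.
\end{proof}

\subsection{Reduction to a compact fiber}

In order to act on $\Sigma$, we need the multipliers $a(g,z)$ to be powers of $\beta$. This can be arranged on a compact extension of the base.

\begin{lem}\label{lem:reduction}
In the setting of Theorem~\ref{thm:affine}, there are a stationary space $(Y,\kappa)$, an action on $Y\times\Sigma$ of the form
\begin{equation}\label{eq:action}
g(z,s)=\big(gz,\ \sigma^{j(g,z)}s+c(g,z)\big),\qquad j\in L^1(\mu\times\kappa),
\end{equation}
and an ergodic stationary measure $\lambda$ on $Y\times\Sigma$ that projects to $\kappa$, such that
\[
h_\mu(Y,\kappa)=h_\mu(Z,\zeta),\qquad h_\mu(Y\times\Sigma,\lambda)\ge h_\mu(X,\nu).
\]
\end{lem}

\begin{proof}
The group $\Phi=k^\times/\beta^\Z$ is compact and abelian. Let $G$ act on $Y=Z\times\Phi$ and on $X\times\Phi$, multiplying the last coordinate by $a(g,z)$. Since $\nu$ is extreme, we can choose an ergodic component $\nu'$ of $\nu\times\mathrm{Haar}$ that projects to $\nu$. By (E2), its entropy is at least $h_\mu(X,\nu)$.

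Let $\kappa$ be the image of $\nu'$ in $Y$. Translation by $\Phi$ commutes with $G$, so the translates of $\kappa$ are ergodic stationary measures, all of the same entropy. Their average is $\zeta\times\mathrm{Haar}$. Thus $h_\mu(Y,\kappa)=h_\mu(Z,\zeta)$ by (E3) and (E4).

Identify $\Phi$ with a relatively compact Borel set of representatives in $k^\times$. For $u\in\Phi$ write $a(g,z)u=\beta^ju'$ with $u'\in\Phi$ and $j\in\Z$. Then $|j|$ is at most a constant times $1+|\log|a(g,z)||$, so $j$ is integrable. In the fiber coordinate $\tilde x=x/u$, the action on $X\times\Phi=Y\times k$ reads
\[
\tilde x\longmapsto\beta^j\tilde x+t(g,z)/u'.
\]
The group of affine maps of $k$ with multiplier in $\beta^\Z$ acts on $\Sigma$, and $\iota$ is equivariant for this action. We obtain an action of the form~\eqref{eq:action}, together with an equivariant injection $Y\times k\to Y\times\Sigma$. Let $\lambda$ be the image of $\nu'$.
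\end{proof}

For the rest of this section $z$ denotes a point of $Y$. Put $\chi=\int j\,d(\mu\times\kappa)$. If $z$ has law $\kappa$ and is independent of the walk, then $j(w_n,z)$ has the same law as the Birkhoff sum $\sum_{i=1}^nj(g_i,g_{i-1}\cdots g_1z)$. Since $\kappa$ is ergodic,
\begin{equation}\label{eq:drift}
\E\left|\frac{j(w_n,z)}n-\chi\right|\longrightarrow0.
\end{equation}

\subsection{Adding noise}

Let $G$ act on $(Y\times\Sigma)\times\Sigma$ by
\[
g\big((z,s),y\big)=\big(g(z,s),\ \sigma^{j(g,z)}y\big).
\]
By (E4), the measure $\lambda\times\eta_\theta$ is stationary. The map $((z,s),y)\mapsto(z,s+y)$ is equivariant, because $\sigma$ is additive. Hence the image $\lambda_\theta$ of $\lambda\times\eta_\theta$ is a stationary measure on $Y\times\Sigma$, and it projects to $\kappa$. Write $h_\theta$ for its entropy. We have $\lambda_0=\lambda$ and $\lambda_1=\kappa\times\mathrm{Haar}$, so
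\begin{equation}\label{eq:ends}
h_0\ge h_\mu(X,\nu),\qquad h_1=h_\mu(Y,\kappa)=h_\mu(Z,\zeta).
\end{equation}

\begin{lem}\label{lem:continuity}
For all $\theta,\theta'\in[0,1]$ we have $|h_\theta-h_{\theta'}|\le2|\chi|\,\varepsilon(|\theta-\theta'|)$.
\end{lem}

\begin{proof}
Disintegrate $\lambda=\int\delta_z\times\lambda^z\,d\kappa(z)$. The fiber measures of $\lambda_\theta$ are the convolutions $\lambda^z*\eta_\theta$. For a finite interval $J$, let $H_\theta(z,J)$ be the entropy of $\dig_J$ under $\lambda^z*\eta_\theta$.

Fix $n$. Let $(z,s)$ have law $\lambda_\theta$ and be independent of $w_n$. Put $(z',s')=w_n(z,s)$ and $j=j(w_n,z)$. By (E2) and~\eqref{eq:ends},
\begin{equation}\label{eq:information}
n(h_\theta-h_1)=I(w_n;s'\mid z').
\end{equation}

We first estimate the information carried by one interval of digits. By stationarity,
\[
H(\dig_J(s')\mid z')=\E\,H_\theta(z,J).
\]
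Conditioning on $(w_n,z')$ is the same as conditioning on $(w_n,z)$. Under this conditioning $s$ has law $\lambda^z*\eta_\theta$, and $s'=\sigma^js+c$ with $j$ and $c$ constant. By Lemma~\ref{lem:digits}(4), each of the words $\dig_J(s')$ and $\dig_J(\sigma^js)=\dig_{J+j}(s)$ then determines the other up to $M$ possibilities. So $H(\dig_J(s')\mid w_n,z')$ is within $\log M$ of $\E\,H_\theta(z,J+j)$. Subtracting, we get
\begin{equation}\label{eq:window}
\Big|I(w_n;\dig_J(s')\mid z')-\E\big[H_\theta(z,J)-H_\theta(z,J+j)\big]\Big|\le\log M.
\end{equation}

Next we average over intervals. For $L\ge1$ and $i\in\Z$ let $J_i=\{i-L+1,\dots,i\}$. We claim that
\begin{equation}\label{eq:average}
\lim_{L\to\infty}\frac1L\sum_{i=1}^LI(w_n;\dig_{J_i}(s')\mid z')=I(w_n;s'\mid z').
\end{equation}
Every term lies between $0$ and the right side. For fixed $N$, all but at most $2N$ of the intervals $J_1,\dots,J_L$ contain $[-N,N]$. Since the digits generate the Borel sigma-algebra, $I(w_n;\dig_{[-N,N]}(s')\mid z')$ increases to the right side as $N\to\infty$. This proves the claim.

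We now compare two parameters. Put $\varepsilon=\varepsilon(|\theta-\theta'|)$ and
\[
\psi_z(i)=H_\theta(z,J_i)-H_{\theta'}(z,J_i).
\]
The joint law of $(z,j)$ does not depend on $\theta$. Hence \eqref{eq:information}, \eqref{eq:window} and \eqref{eq:average}, applied to $\theta$ and to $\theta'$, yield
\[
n|h_\theta-h_{\theta'}|\le2\log M+\limsup_{L\to\infty}\frac1L\,\E\left|\sum_{i=1}^L\big(\psi_z(i)-\psi_z(i+j)\big)\right|.
\]
After cancellation at most $2|j|$ values of $\psi_z$ remain in the sum. By Lemma~\ref{lem:coupling}, each has absolute value at most $L\varepsilon+2\log M$. Therefore
\[
n|h_\theta-h_{\theta'}|\le2\log M+2\varepsilon\,\E|j(w_n,z)|.
\]
Divide by $n$, let $n\to\infty$, and use~\eqref{eq:drift}.
\end{proof}

\begin{lem}\label{lem:ergodic}
If $\chi\ne0$, then $\lambda_\theta$ is ergodic for every $\theta$.
\end{lem}

\begin{proof}
It is enough to show that $\lambda\times\eta_\theta$ is ergodic. Let $f,f'$ be bounded real functions on $Y\times\Sigma$, and let $\varphi,\varphi'$ be bounded real functions on $\Sigma$. If $(z,s)$ has law $\lambda$ and is independent of the walk, then
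\[
\langle P^n(f\otimes\varphi),f'\otimes\varphi'\rangle
=\E\Big[f(w_n(z,s))\,f'(z,s)\int(\varphi\circ\sigma^{j(w_n,z)})\,\varphi'\,d\eta_\theta\Big].
\]
By~\eqref{eq:drift}, $|j(w_n,z)|\to\infty$ in probability. Since $\eta_\theta$ is mixing, the right side equals
\[
\langle P^nf,f'\rangle\int\varphi\,d\eta_\theta\int\varphi'\,d\eta_\theta+o(1).
\]
Since $\lambda$ is ergodic, the Ces\`aro averages of $\langle P^nf,f'\rangle$ converge to $\int f\,d\lambda\int f'\,d\lambda$. Now $P$ is a contraction of $L^2(\lambda\times\eta_\theta)$, and product functions span a dense subspace. So for every $F$ in this space, the Ces\`aro averages of $P^nF$ converge weakly to the mean of $F$. In particular, invariant functions are constant.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
If $h_\mu(X,\nu)=h_\mu(Z,\zeta)$, then $X$ itself realizes the only value in question. Otherwise $h_0>h_1$ by~\eqref{eq:ends}, and Lemma~\ref{lem:continuity} forces $\chi\ne0$. Every $\lambda_\theta$ is then ergodic by Lemma~\ref{lem:ergodic}. The function $\theta\mapsto h_\theta$ is continuous by Lemma~\ref{lem:continuity}, so it takes every value in $[h_1,h_0]$. This interval contains $[h_\mu(Z,\zeta),h_\mu(X,\nu)]$.
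\end{proof}

\section{Flag spaces}\label{sec:flags}

Here we prove Theorem~\ref{thm:relative}, whose notation and hypotheses we keep. Let $\cF$ be the product over $v$ of the spaces of complete flags in $k_v^{d_v}$. It is a compact metrizable $G$-space.

\subsection{A measure of maximal entropy}

\begin{prop}\label{prop:maximal}
The entropy $h(G,\mu)$ is finite, and it is attained by an ergodic stationary measure on $\cF$.
\end{prop}

This is a version of the known description of Poisson boundaries of matrix groups~\cite{Le85,Ka00,BS11}. The proof follows Kaimanovich's ray criterion~\cite{Ka00}, which was extended to locally compact groups in~\cite{FT22}. We write it out in order to cover all closed subgroups of $\bL$ at once. Let $K$ and $m$ be as in~\eqref{eq:regular}.

\begin{lem}\label{lem:cells}
There are a Borel map $g\mapsto[g]$ from $G$ to a countable subset of $G$ and a constant $C$ such that $g\in[g]K$ for all $g$, and
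\[
H([g]\mid\rho)\le C\big(1+\E\,\ell(\rho^{-1}g)\big)
\]
for every pair of random variables $g\in G$ and $\rho\in\bL$.
\end{lem}

\begin{proof}
Choose a compact symmetric identity neighborhood $V\subset G$ with $V^2\subset K$, and a maximal set $\Gamma\subset G$ for which the translates $\gamma V$, $\gamma\in\Gamma$, are disjoint. Then $\Gamma$ is countable and $G=\Gamma K$. Choose $[g]\in\Gamma$ measurably with $g\in[g]K$.

The set $\Omega=\{g\in\bL:\|g_v-1\|\le1/2\text{ for all }v\}$ is compact. Since $G$ is closed, $\Omega\cap G$ is compact too. As $g$ ranges over a translate $g_0(\Omega\cap G)$ with $g_0\in G$, the sets $[g]V$ stay inside $g_0(\Omega\cap G)K^{-1}V$. Comparing Haar measures shows that $[g]$ takes a bounded number of values there, uniformly in $g_0$.

For an integer $N\ge0$, the set $\{\ell\le N\}$ can be cut into $e^{O(N+1)}$ pieces of diameter at most $e^{-N}/2$ in each matrix norm. Two elements $g,g'$ of one piece, or of a left translate of one piece, satisfy $g^{-1}g'\in\Omega$. Thus, once $\rho$ and $N=\lceil\ell(\rho^{-1}g)\rceil$ are given, there are $e^{O(N+1)}$ possible values of $[g]$. Finally, $H(N)\le1+\E N$ for every random nonnegative integer $N$.
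\end{proof}

We use the multiplicative ergodic theorem over a local field $k$~\cite{Rag79} in the following form. Let $(w_n)$ be a random walk on $\GL_d(k)$ with $\E\,\ell(w_1)<\infty$. There are constants $\alpha_1\le\dots\le\alpha_d$ such that, almost surely, the subspaces
\[
\Big\{u\in k^d:\ \limsup_n\tfrac1n\log\|w_n^{-1}u\|\le\alpha_i\Big\}
\]
form a partial flag of constant type, and every basis $e_1,\dots,e_d$ adapted to this flag satisfies
\begin{equation}\label{eq:Oseledets}
\tfrac1n\log\|w_n^{-1}e_i\|\to\alpha_i,\qquad
\tfrac1n\log|\det w_n^{-1}|\to\alpha_1+\dots+\alpha_d.
\end{equation}
A basis is {\em adapted} if each subspace of the flag is spanned by an initial segment of the basis.

\begin{proof}[Proof of Proposition~\ref{prop:maximal}]
Let $(X,\nu)$ be any stationary space, and let $x$ have law $\nu$ and be independent of the walk. If $[w_n]=\gamma$ then $\gamma^{-1}w_n\in K$, so
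\[
w_n\nu=(w_n\mu)*\nu\le\gamma(m*\nu).
\]
The relative entropy of $w_n\nu$ with respect to the probability measure $\gamma(m*\nu)/m(G)$ is therefore at most $\log m(G)$. This reference measure depends only on $[w_n]$, so $I(w_n;w_nx\mid[w_n])\le\log m(G)$. By (E1), and taking $X$ to be the Poisson boundary,
\begin{equation}\label{eq:upper}
n\,h(G,\mu)\le H([w_n])+\log m(G).
\end{equation}
The right side is finite, by Lemma~\ref{lem:cells} with $\rho=1$.

Let $\xi$ be the tuple of partial flags given by the multiplicative ergodic theorem in the factors of $\bL$. It satisfies $\xi(g_1,g_2,\dots)=g_1\xi(g_2,g_3,\dots)$. Hence its law is stationary. This law is also ergodic, since an invariant set pulls back to a shift-invariant event for the sequence $(g_i)$. If $h_\xi$ denotes its entropy, then $I(w_n;\xi)=nh_\xi$ by (E1).

In each factor choose an adapted basis $e_1,\dots,e_d$ as a Borel function of $\xi$, so that the matrix with these columns lies in a fixed compact subset of $\GL_d(k)$. Multiply $e_i$ by a deterministic scalar whose absolute value is within a bounded factor of $e^{-n\alpha_i}$. The resulting matrices form an element $\rho_n\in\bL$ that is a function of $\xi$.

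By~\eqref{eq:Oseledets}, in each factor the matrix $w_n^{-1}\rho_n$ has norm at most $e^{o(n)}$, and its determinant has absolute value $e^{o(n)}$. Cramer's rule then gives $\ell(\rho_n^{-1}w_n)/n\to0$ almost surely. These variables are uniformly integrable, since they are bounded by a constant plus $\frac1n\sum_{i\le n}\ell(g_i)$. So Lemma~\ref{lem:cells} gives $H([w_n]\mid\xi)=o(n)$, and
\[
H([w_n])\le I(w_n;\xi)+H([w_n]\mid\xi)=nh_\xi+o(n).
\]
Together with~\eqref{eq:upper}, this shows that $h_\xi=h(G,\mu)$.

Consider the stationary measures on $\cF$ that project to the law of $\xi$. They form a compact convex set, which is nonempty by the Markov--Kakutani theorem. Since the law of $\xi$ is extreme, this set is a face of the set of all stationary measures on $\cF$. Any of its extreme points is therefore ergodic, and has entropy $h(G,\mu)$ by (E2).
\end{proof}

\subsection{A tower of affine extensions}

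We recall the usual coordinates on Bruhat cells. A complete flag $F$ in $k^d$ determines a unique permutation $\omega$ and a unique adapted basis $f_1,\dots,f_d$ with the following property: the column $f_i$ has entry $1$ in row $\omega(i)$, and has entry $0$ in every row $r>\omega(i)$ and in the rows $\omega(1),\dots,\omega(i-1)$. The remaining entries $x_{r,i}$ are free coordinates on the {\em cell} of flags with permutation $\omega$. We order them by increasing $i$, and for equal $i$ by decreasing $r$.

\begin{lem}\label{lem:Bruhat}
An invertible upper triangular matrix $b$ preserves each cell, and acts on it by
\[
x_{r,i}\longmapsto\frac{b_{rr}}{b_{\omega(i)\omega(i)}}\,x_{r,i}+t_{r,i},
\]
where $t_{r,i}$ is a continuous function of $b$ and of the coordinates that precede $x_{r,i}$.
\end{lem}

\begin{proof}
The last nonzero entry of $bf_i$ is in row $\omega(i)$, so the cell is preserved. The normalized basis of $bF$ is given inductively by
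\[
f_i'=b_{\omega(i)\omega(i)}^{-1}\Big(bf_i-\sum_{p<i}c_pf'_p\Big),
\]
where the $c_p$ are chosen, in order of decreasing $\omega(p)$, to clear the rows $\omega(p)$. The vectors $f'_p$ with $p<i$ depend only on $b$ and $f_1,\dots,f_{i-1}$. The coefficient $c_p$ depends on $f_i$ only through its entries in rows numbered at least $\omega(p)$. If $x_{r,i}$ is a free coordinate, then only the terms with $\omega(p)>r$ contribute to row $r$ of the sum. Finally, row $r$ of $bf_i$ is $b_{rr}x_{r,i}$ plus a combination of the entries of $f_i$ in rows numbered above $r$.
\end{proof}

Fix a composition series of each $G$-module $k_v^{d_v}$. Let $U$ be the closed normal subgroup of elements of $G$ that act trivially on all the composition factors.

\begin{prop}\label{prop:tower}
Let $\nu$ be an ergodic stationary measure on $\cF$. There are ergodic stationary spaces $(X_i,\nu_i)$, $0\le i\le N$, such that each is an affine extension of the preceding one, $(X_N,\nu_N)$ is isomorphic to $(\cF,\nu)$, and $U$ acts trivially on $X_0$.
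\end{prop}

\begin{proof}
Let $X_0\subset\cF$ consist of the tuples of flags that refine the chosen composition series. This set is closed and $G$-invariant, and $U$ acts trivially on it. If $(V_j)$ is one of the composition series and $(F_i)$ is a complete flag in the same space, then the distinct subspaces $V_{j-1}+(F_i\cap V_j)$ form a complete flag that refines $(V_j)$. This defines an equivariant Borel map $\pi\colon\cF\to X_0$.

Choose a Borel map $\phi\colon X_0\to\bL$ with relatively compact image such that $\phi(z)$ carries the standard flags to $z$. Then
\[
b(g,z)=\phi(gz)^{-1}g\,\phi(z)
\]
is a cocycle with values in tuples of upper triangular matrices, and $\ell(b(g,z))\le\ell(g)+O(1)$. The map
\[
F\longmapsto\big(\pi(F),\ \phi(\pi(F))^{-1}F\big)
\]
is an equivariant injection of $\cF$ into $X_0\times\cF$, where $G$ acts on the target by $g(z,F')=(gz,b(g,z)F')$.

By ergodicity, the image of $\nu$ is carried by $X_0\times\mathcal C$ for a single product $\mathcal C$ of cells. List the coordinates of $\mathcal C$ one factor after another, using the above order within each factor. Let $(X_i,\nu_i)$ be obtained by keeping $z$ and the first $i$ coordinates. By Lemma~\ref{lem:Bruhat}, it is a factor of $(\cF,\nu)$, and $G$ acts affinely on the fibers of $X_i\to X_{i-1}$. The multiplier $a$ is a ratio of two diagonal entries of $b(g,z)$. Hence $|\log|a||\le2\ell(g)+O(1)$, which is integrable.
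\end{proof}

\subsection{End of the proof}

\begin{lem}\label{lem:radical}
If $R$ is a closed solvable normal subgroup of $G$, then $h(G/U,\mu)\le h(G/R,\mu)$.
\end{lem}

\begin{proof}
For each composition factor $W$, defined over a field $k$, consider the Zariski closure of the image of $R$ in $\GL(W\otimes\bar k)$. Let $R_0$ consist of the elements of $R$ that map into the identity component of each of these closures. It has finite index in $R$ and is normal in $G$.

By the Lie--Kolchin theorem, $R_0$ has a common eigenvector in each $W\otimes\bar k$. The group $G$ permutes the finitely many common eigenspaces of $R_0$. Let $G_0$ be the finite index normal subgroup of $G$ that preserves all of them, for every $W$. The normal subgroup $[G_0,R_0]$ acts trivially on these eigenspaces. Being fixed is a linear condition over $k$, so this subgroup has a nonzero fixed vector in $W$ itself. Its fixed space is $G$-invariant, and is therefore all of $W$. Thus $[G_0,R_0]\subset U$.

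Let $N\supset U$ be as in Lemma~\ref{lem:FC}. We have shown that each element of $R_0$ has finitely many conjugates modulo $N$, so $R_0\subset N$. The image of $R$ in $G/N$ is then a finite normal subgroup, and a second application of Lemma~\ref{lem:FC}(1) gives $R\subset N$. Now apply Lemma~\ref{lem:FC}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Apply Proposition~\ref{prop:tower} to the measure given by Proposition~\ref{prop:maximal}. The top of the tower has entropy $h(G,\mu)<\infty$. The bottom is a $G/U$-space, so by Lemma~\ref{lem:radical} its entropy is at most $h(G/R,\mu)$. By Theorem~\ref{thm:affine}, the spectrum contains the interval between the entropies of any two consecutive levels. These intervals cover $[h(G/R,\mu),h(G,\mu)]$.
\end{proof}

\section{Applications of relative realization}\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
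Suppose first that $G\subset\GL_d(\mathbb K)$ for a global field $\mathbb K$. Since $G$ is finitely generated, its entries lie in a ring of $S$-integers, where $S$ is a finite nonempty set of places containing the Archimedean ones. So $G$ is discrete in $\prod_{v\in S}\GL_d(\mathbb K_v)$. The function $\ell$ is subadditive, hence at most a multiple of the word length, and so it is integrable. Apply Theorem~\ref{thm:relative} to a solvable normal subgroup $R$ of finite index. Since $h(G/R,\mu)=0$, we get full realization.

For the other case we use the structure theory of finitely generated solvable groups of finite Pr\"ufer rank~\cite[Chapter 5]{LR04}. In such a group the intersection $T$ of all finite index subgroups is a direct sum of finitely many quasicyclic groups, and the quotient by $T$ embeds in some $\GL_d(\Q)$.

Apply this to a solvable normal subgroup of finite index in $G$. Then $T$ is normal in $G$, and $G/T$ is linear over $\Q$, by induction of representations. Each element of $T$ lies in a finite characteristic subgroup of $T$, so it has finitely many conjugates in $G$. Lemma~\ref{lem:FC}, with $U$ trivial, gives $h(G/T,\mu)=h(G,\mu)$. By the first case,
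\[
\Ent(G,\mu)\supset\Ent(G/T,\mu)=[0,h(G,\mu)].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lie}]
Let $G'$ be the quotient of $G$ by its center. Lemma~\ref{lem:FC} gives $h(G',\mu)=h(G,\mu)$. We recall why $G'$ is isomorphic to a closed group of matrices.

The adjoint representation of $G$ is faithful on $G'$. The commutator subgroup of a connected Lie subgroup of $\GL_d(\R)$ is closed in $\GL_d(\R)$~\cite[Chapter XVIII]{Ho65}. Hence $[G',G']$ is closed in $G'$, and the adjoint representation is proper on it. The quotient $G'/[G',G']$ is a connected abelian Lie group, so it is isomorphic to a closed group of diagonal matrices in some $\GL_{d'}(\C)$. We obtain an injective homomorphism
\[
G'\longrightarrow\GL_d(\R)\times\GL_{d'}(\C).
\]
It is proper. Indeed, a sequence with relatively compact image can be written as $a_nc_n$, with $(a_n)$ relatively compact and $c_n\in[G',G']$. The adjoint image of $(c_n)$ is then relatively compact, and so is $(c_n)$.

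Thus Theorem~\ref{thm:relative} applies to $G'$ and its solvable radical $R'$. Since $G'/R'$ is a quotient of $G/R$,
\[
\Ent(G,\mu)\supset[h(G'/R',\mu),h(G',\mu)]\supset[h(G/R,\mu),h(G,\mu)].
\]
If $G$ is amenable then $G/R$ is compact, and $h(G/R,\mu)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:T}]
Embed $G$ discretely in $\SL_{d+1}(\R)$ as a group of affine matrices. It preserves $V=\R^d\times\{0\}$. By Theorem~\ref{thm:relative}, it suffices to show that $h(G/\Z^d,\mu)<h(G,\mu)$.

Suppose that the two numbers are equal. The measure $\mu$ has finite Shannon entropy, since it has finite first moment. For such measures a factor of the Poisson boundary with maximal entropy is the whole boundary~\cite{KV83}. So $G$ and $G/\Z^d$ have the same Poisson boundary, and $\Z^d$ acts trivially on it. The partial flag $\xi$ of \S\ref{sec:flags} is an equivariant function of the boundary point. Hence its subspaces are almost surely $\Z^d$-invariant.

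Every proper $\Z^d$-invariant subspace of $\R^{d+1}$ lies in $V$. So $\xi$ has an adapted basis whose first $d$ vectors span $V$. The matrices $w_n^{-1}$ have determinant $1$ both on $V$ and on $\R^{d+1}$. By~\eqref{eq:Oseledets} and Hadamard's inequality,
\[
\alpha_1+\dots+\alpha_d\ge0,\qquad\alpha_1+\dots+\alpha_{d+1}=0.
\]
Thus the largest exponent $\alpha_{d+1}$ is at most $0$. However, Furstenberg's theorem~\cite{Fu63} says that a walk with finite first moment that generates an unbounded, strongly irreducible subgroup of $\SL_d(\R)$ has a positive top exponent. Applied to the inverse increments acting on $V$, it gives $\alpha_{d+1}>0$, a contradiction.
\end{proof}

\end{document}
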